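# A necessary and sufficient condition for the existence of logarithmic mapping spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abramovich, Chen, Gillam and Marcus proved that maps from the standard log point to a log scheme form an algebraic stack with log structure. We determine exactly which separated, finite type families of log schemes over a noetherian base have representable mapping spaces into all targets. Over a base with trivial log structure, they are the proper flat families whose specialization maps are bijective on $\pi_0$ and surjective on $\pi_1$. The fibres need not be reduced. Over a general base there is a further obstruction, which shows that the most general previously stated representability theorem needs an extra hypothesis.

## 1. Introduction

Log structures are fine and live on the étale site. Fibre products are taken among fine log schemes. A *log algebraic space* is an algebraic space with a fine log structure. We write $\underline X$ for the underlying scheme, $\alpha:M_X\to\mathcal O_X$ for the structure map, and $\overline M_X$ for the characteristic sheaf. "Proper" and "flat" refer to underlying morphisms.

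For $\pi:X\to S$ and $Y\to S$, let $\operatorname{Hom}_S(X,Y)$ be the functor $T\mapsto\{S\text{-morphisms }X\times_ST\to Y\}$ on log schemes over $S$.

### 1.1. Previous results

* Abramovich–Chen–Gillam–Marcus [ACGM, Theorem 1.1.1] proved that the evaluation stack $\wedge Y$ is algebraic for every fine saturated (fs) log scheme $Y$. This stack is the quotient of $\operatorname{Hom}(X,Y)$ by $\mathbb G_m$, where $X$ is the standard log point.
* Wise [W, Theorem 1.1] stated that $\operatorname{Hom}_S(X,Y)\to\operatorname{Hom}_S(\underline X,\underline Y)$ is representable by log algebraic spaces whenever $\pi$ is proper, flat, finitely presented and integral, with geometrically reduced fibres. He left open which of these hypotheses are essential [W, §1.2].
* Herr [H] proved representability for fs targets and the non-reduced sources $\operatorname{Spec}k[t]/(t^{m+1})$ with chart $1\mapsto t^r$.

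We replace these sufficient conditions by a necessary and sufficient one.

### 1.2. New results

Throughout, $S$ is a noetherian log scheme and $\pi:X\to S$ is a separated morphism of finite type. Call $\pi$ **exponentiable** if, for every log scheme $Y$ separated and of finite type over $S$, the functor $\operatorname{Hom}_S(X,Y)$ is a log algebraic space locally of finite type over $S$.

Let $x$ be a geometric point of $X$ over $s$. An element of $\overline M_{X,x}$ is **primitive** if it is not of the form $p+\pi^\flat(q)$ with $p\in\overline M_{X,x}$ and $0\ne q\in\overline M_{S,s}$.

An ideal $K\subset\overline M_X$ is *coherent* if it is locally generated by a finite, possibly empty, set of sections. Let $Z(K)$ be the closed subscheme cut out by $\alpha(K)$. A **monomial cover** of $X$ is a finite morphism $w:W\to\underline X$ with an ideal $K\subset w^{-1}\overline M_X$ such that, étale locally on $X$, the pair $(W,K)$ is a finite disjoint union of *sheets* $(Z(K_i),K_i)$ with $K_i$ coherent. Finite étale covers are the case $K=\varnothing$. A section $\sigma$ of $W$ over a fibre of $\pi$ is **admissible** if no stalk of $\sigma^{-1}K$ contains a primitive element.

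A **trait** $V$ is the spectrum of a complete discrete valuation ring with algebraically closed residue field, together with a morphism to $\underline S$. Its closed point is $o$ and its generic point is $\eta$. We give $X_V$ the log structure pulled back from $X$. Consider the following condition.

> **(Ext)** For every trait $V$ and every monomial cover of $X_V$, each admissible section over $X_\eta$ extends to a section over $X_V$ that is admissible over $X_o$.

**Theorem A.** *The morphism $\pi$ is exponentiable if and only if it is integral, proper and flat and satisfies* (Ext).

*In that case, for every stack $Y$ with fine log structure over $S$, the morphism $\operatorname{Hom}_S(X,Y)\to\operatorname{Hom}_S(\underline X,\underline Y)$ is representable by log algebraic spaces locally of finite presentation.*

*For saturated morphisms of fs log schemes, both statements also hold in the fs category.*

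In many cases (Ext) becomes a classical condition on a proper flat morphism.

> **(Sp)** For every trait, the specialization map $\pi_0(X_{\bar\eta})\to\pi_0(X_o)$ is bijective, and on each component the specialization map of étale fundamental groups is surjective.

**Corollary B.** *Suppose that the log structure of $S$ is trivial at all non-closed points, or that $\pi$ is strict. Then $\pi$ is exponentiable if and only if it is integral, proper and flat and satisfies* (Sp). *If $\underline S$ is Artinian,* (Sp) *is automatic.*

In particular, **every proper log scheme over a field is exponentiable**, however non-reduced. Together with the last two assertions of Theorem A, this contains the representability theorems of [ACGM] and [H].

For two further examples, give the $t$-line the trivial log structure. The family of conics $y^2=txz$ is exponentiable, with any log structure, because its geometric fibres are connected and simply connected. The double cover $x^2=t$ is not exponentiable, with any log structure.

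**Corollary C.** *Let $\pi$ be integral, proper and flat, with geometrically reduced fibres. Then $\pi$ is exponentiable if and only if, for every trait, every coherent ideal on $X_V$ with a primitive germ on $X_o$ has a primitive germ on $X_\eta$. This holds whenever $\pi$ is log flat, for example log smooth.*

The condition in Corollary C is not automatic.

### 1.3. A counterexample to [W, Theorem 1.1] as stated

Let $\underline X=\underline S=\operatorname{Spec}k[y]$. Give $S$ the chart $\mathbb Nt$ with $\alpha(t)=0$. Give $X$ the chart $\mathbb Na\oplus\mathbb Nb$ with $\alpha(a)=0$ and $\alpha(b)=y$. Define $\pi$ by $t\mapsto a+b$. It is integral, even saturated, and $\underline\pi$ is the identity.

Let $Y=S\times\mathbb A^1$, where $\mathbb A^1$ has its toric log structure with generator $m$. Then $H=\operatorname{Hom}_S(X,Y)$ is the functor $T\mapsto\Gamma(M_{X_T})$.

* Over $y\ne0$ the morphism $\pi$ is strict, so $H=Y$ there.
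* Over $S_0=\{y=0\}$, a section of $M_{X_T}$ is locally and uniquely the sum of a section of $M_T$ and a primitive element $ia$ or $jb$. So $H|_{S_0}$ is a disjoint union of copies of $S_0\times\mathbb A^1$.

Take $T=S\times\mathbb A^1$ with generator $n$, and let $h:T\to H$ be given by the section $a+n$. Over $S_0$, the map $h$ is the inclusion of one component, so it is strict. If $H$ were a log algebraic space, $h$ would be strict near the origin, since strictness is an open condition. But at points with $y\neq0$ and $\alpha(n)=0$, it induces
$$\mathbb Nt\oplus\mathbb Nm\to\mathbb Nt\oplus\mathbb Nn,\qquad m\mapsto t+n,$$
which is not an isomorphism. So $H$ is not representable, although $\operatorname{Hom}_S(\underline X,\underline Y)$ is.

The applications in [W] to log curves and log points are unaffected, by Corollaries B and C.

### 1.4. Method

We use minimal objects, following [ACGM], Gross–Siebert [GS] and Gillam [G]. The monoid in §3.2 is a fibrewise version of the constructions in [GS] and [W]. The main new point is that openness of minimality is governed exactly by (Ext). Monomial covers and admissible sections are modelled on Ogus's idealized log schemes [Og].

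## 2. Preliminaries

We use the following results, together with standard limit and constructibility arguments from EGA IV, §§8–9.

* **Olsson** [O, Theorem 1.1]. The stack $\mathcal Log_S$ of fine log structures under $M_S$ is algebraic and locally of finite presentation over $\underline S$, with finitely presented diagonal.
* **Hall–Rydh** [HR, Theorem 1.3]. Weil restriction along a proper, flat, finitely presented morphism preserves quasi-separated algebraic spaces locally of finite presentation.
* **Proper base change** (SGA 4, XII.5.1). For $f$ proper and $\mathcal F$ an étale sheaf of sets, $(f_*\mathcal F)_t$ is the set of sections of $\mathcal F$ on the geometric fibre over $t$.

### 2.1. Primitive parts

Let $Q\to P$ be a local homomorphism of fine sharp monoids. By [K, 4.1], it is integral if and only if every relation $q_1+p_1=q_2+p_2$ admits $p\in P$ and $a_1,a_2\in Q$ with $p_i=p+a_i$ and $q_1+a_1=q_2+a_2$.

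Assume this, and let $B$ be the set of primitive elements. Then $B\times Q\to P$ is bijective (compare [FK, §1]). Indeed, divisibility in $P$ satisfies the descending chain condition, which gives surjectivity, and the criterion gives injectivity. Hence $Q\to P$ and $B\to P^{gp}/Q^{gp}$ are injective.

For any integral monoid $N$ under $Q$, it follows that $P\oplus_QN=B\times N$ as a set, and that
$$0\to N^{gp}\to(P\oplus_QN)^{gp}\to P^{gp}/Q^{gp}\to0$$
is exact. For $b\in B$ and $n\in N^{gp}$,
$$b+n\in P\oplus_QN\iff n\in N.\tag{1}$$

### 2.2. Charts

Consider a finite diagram of fine log structures $L$ and a geometric point $x$. There is an étale neighbourhood $U$ of $x$ with compatible maps $\overline L_x\to\overline L|_U$, such that each $\overline L_y$, for $y\in U$, is the quotient of $\overline L_x$ by the face that vanishes at $y$. We call $U$ a *chart at $x$*. On noetherian schemes we take charts to be connected and quasi-compact.

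### 2.3. Log structures over a fixed one

Fix a fine log structure $M_0$. If $L\to M_0$ is a morphism of fine log structures, then $L=\overline L\times_{\overline M_0}M_0$. So morphisms over $M_0$ are the same as morphisms of characteristic sheaves over $\overline M_0$.

The sheaf of morphisms $L\to L'$ over $M_0$ has stalks $\operatorname{Hom}_{\overline M_{0,x}}(\overline L_x,\overline L'_x)$. Indeed, on a chart, such a homomorphism kills at $y$ every element that vanishes in $\overline M_{0,y}$, so it factors through $\overline L$. In particular, this sheaf commutes with pullback.

Conversely, a homomorphism from a fine monoid $R$ to $\Gamma(\overline M_0)$ defines a fine log structure $L\to M_0$ in which $\overline L_y$ is the quotient of $R$ by the face vanishing at $y$. To see that $L$ is fine, choose a surjection $\mathbb Z^r\to R^{gp}$, lift it locally to $M_0^{gp}$, and use the preimage of $R$ as a chart.

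### 2.4. The basic functor

Given a morphism $M_X\to M$ of fine log structures on $\underline X$, put
$$H_M(T)=\{\varphi:M|_{X_T}\to M_{X_T}\text{ under }M_X\}.$$
This is the Weil restriction of $(\underline X,M)\to X$ along $\pi$.

## 3. Sufficiency

Assume that $\pi$ is integral, proper and flat and satisfies (Ext). We first prove that $H_M$ is a log algebraic space locally of finite type over $S$.

By integrality, $X_T$ has underlying scheme $\underline X\times_{\underline S}\underline T$ and log structure $M_X\oplus_{M_S}M_T$.

### 3.1. A local calculation

Fix $\varphi\in H_M(T)$. Let $Q,P,N,C$ be the pullbacks to $X_T$ of $\overline M_S,\overline M_X,\overline M_T,\overline M$. Then $\varphi$ induces a map $C\to P\oplus_QN$ under $P$. Put
$$E=\ker(C^{gp}\to P^{gp}/Q^{gp}).$$
There are maps $Q^{gp}\to E\xrightarrow{\varphi}N^{gp}$, and $C^{gp}=P^{gp}\oplus_{Q^{gp}}E$.

For $m\in C_x$, write $\varphi(m)=b+n$ with $b$ primitive and $n\in N_x$, and set
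$$\rho_x(m)=m-b\in E_x.$$
These elements generate $E_x$: if $m-m'\in E_x$, then $m$ and $m'$ have the same $b$.

For a subset $\Sigma\subset E_x$, define an ideal
$$J(\Sigma)=\{p\in P_x: p+e\in C_x\text{ for some }e\in\Sigma\}.$$
The same formula attaches a sheaf of ideals to a subsheaf of sets of $E$.

**Lemma 1.** *Let $y$ be a geometric point of a chart at $x$, and let $F\subset P_x$ be the face vanishing at $y$.*

1. *The map $E_x\to E_y$ is surjective.*
2. *Its kernel $D$ is generated by elements $e\in D$ such that $f+e\in C_x$ for some $f\in F$.*
3. *If $\widetilde\Sigma\subset E_x$ is the preimage of $\Sigma\subset E_y$, then $J(\Sigma)$ is the image of $J(\widetilde\Sigma)$.*

*Proof.* (1) Lift an element of $E_y$ to $C_x^{gp}$. Its class in $P_x^{gp}/Q_x^{gp}$ comes from an element of $F^{gp}$, which we subtract.

(2) Suppose $h\in C_x$ vanishes at $y$. Write $\varphi(h)=f+n$ with $f\in P_x$ and $n\in N_x$. Both terms vanish at $y$, so
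$$h=f+e\quad\text{with }f\in F,\ e\in D.\tag{2}$$
Every element of $D$ is a difference $h_1-h_2=(f_1-f_2)+(e_1-e_2)$ of two such elements. Here $f_1-f_2$ lies in $Q_x^{gp}$ and vanishes in $Q_y^{gp}\subset P_y^{gp}$. It is therefore a difference of elements of $Q_x$ vanishing at $y$. These have the required form, with $f=0$.

(3) Suppose $p+e\in C_y$ with $e\in\Sigma$. Choose lifts $\tilde p\in P_x$ and $\tilde e\in E_x$. Then $\tilde p+\tilde e+h\in C_x$ for some $h\in C_x$ vanishing at $y$. Writing $h$ as in (2) gives $\tilde p+f\in J(\widetilde\Sigma)$. The other inclusion is clear. ∎

### 3.2. The minimal monoid of a fibre

A *factorization* of $\varphi$ consists of fine log structures $M_S\to L\to M_T$ on $\underline T$ and an element $\varphi'\in H_M(\underline T,L)$ inducing $\varphi$.

Let $t$ be a geometric point of $T$, with algebraically closed residue field. By §2.3, a factorization over $t$ amounts to local maps $Q_t\to N'\to N_t$ of fine sharp monoids, together with a lift $C|_{X_t}\to P\oplus_{Q_t}N'$ of $\varphi$ under $P$.

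Let $\Gamma_t$ be the universal abelian group with compatible maps from $Q_t^{gp}$ and from the sheaf $E|_{X_t}$, where $\Gamma_t$ is viewed as a constant sheaf. It has the following presentation. Cover $X_t$ by finitely many charts $U_i$ at points $x_i$. Then $\Gamma_t$ is the quotient of $Q_t^{gp}\oplus\bigoplus_iE_{x_i}$ by two kinds of relations:

* each $q\in Q_t^{gp}$ equals its image in $E_{x_i}$;
* $e_i=e_j$ whenever these elements have the same germ at some geometric point of $U_i\times_{X_t}U_j$.

This presentation uses only that $U_i$ is connected and that $E_{x_i}\to E|_{U_i}$ is surjective.

Let $R^0_t\subset\Gamma_t$ be the submonoid generated by $Q_t$ and all $\rho_x(m)$ with $x\in X_t$. It generates $\Gamma_t$ as a group.

The monoid $R_t^0$ is finitely generated. Indeed, let $m_j=b_j+\rho_{x_i}(m_j)$ generate $C_{x_i}$. For $y\in U_i$ and $a_j\in\mathbb N$, write $\sum a_jb_j=b+q$ in $P_y$ with $b$ primitive. Then
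$$\rho_y\Big(\sum a_jm_j\Big)=q+\sum a_j\rho_{x_i}(m_j).$$

The map $\Gamma_t\to N_t^{gp}$ sends $R^0_t$ into $N_t$. Let $R_t$ be the quotient of $R_t^0$ by the face mapping to zero. It is fine and sharp.

**Lemma 2.** *The monoid $R_t$, with the lift $m\mapsto b+\rho_x(m)$, is the initial factorization over $t$.*

*Proof.* Since $C^{gp}=P^{gp}\oplus_{Q^{gp}}E$, a lift of $\varphi$ on associated groups is the same as a map $\Gamma_t\to N'^{gp}$ under $Q_t^{gp}$ and over $N_t^{gp}$. By (1), the lift sends $C$ into $P\oplus_{Q_t}N'$ exactly when this map sends $R_t^0$ into $N'$. It then factors uniquely through $R_t$, because $N'\to N_t$ is local. ∎

Call $\varphi$ **minimal at $t$** if $R_t\to N_t$ is an isomorphism. The presentation shows that this depends only on the underlying point of $T$.

### 3.3. Minimality is open

**Lemma 3.** *Suppose $\underline T=V$ is a trait, with $M_T$ arbitrary. If $\varphi$ is minimal at $o$, then it is minimal at $\eta$.*

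*Proof.* Stalks at $\eta$ mean stalks at $\bar\eta$. Generization gives a map from $\overline M_T$ to the constant sheaf $N_\eta$. Composing with $\varphi$ gives $\psi:E\to N_\eta^{gp}$ on $X_V$. Note that $\alpha$ kills all non-primitive germs of $P$ on $X_\eta$.

*Surjectivity of $R_\eta\to N_\eta$.* By minimality at $o$, the monoid $N_\eta$ is generated by $Q_\eta$ and the elements $r=\psi(\rho_x(m))$ with $x\in X_o$. Fix such an $r$. The ideal $J=J(\psi^{-1}(r))$ is coherent by Lemma 1(3), and it has a primitive germ at $x$.

Suppose $J$ had no primitive germ on $X_\eta$. Then $X_\eta\subset Z(J)$ would be an admissible section of the monomial cover $(Z(J),J)$, with no extension admissible over $X_o$. This contradicts (Ext).

So at some $y\in X_\eta$ we have $m'=p+e\in C_y$ with $p$ primitive and $\psi(e)=r$. Then $e=\rho_y(m')$, so $r$ comes from $R_\eta$.

*An auxiliary cover.* Fix a finite abelian group $A$. For a scheme $X'$ over $X_V$ and a homomorphism $\lambda:E|_{X'}\to A$, put
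$$K_\lambda=J(\{e:\psi(e)=0,\ \lambda(e)\ne0\}).$$
Define a functor $W$ by
$$W(X')=\{\lambda:E|_{X'}\to A\mid\alpha(K_\lambda)=0\}.$$
We claim that $W$, with the universal ideal $K_\lambda$, is a monomial cover.

Work on a chart $U$ at $x$. For $\lambda\in\operatorname{Hom}(E_x,A)$, define $K_{\lambda,x}\subset P_x$ by the same formula. If $y\in Z(K_{\lambda,x})$, then $K_{\lambda,x}$ misses the face $F$ of Lemma 1. Since $\psi(D)=0$, Lemma 1(2) shows that $\lambda$ factors through $E_y$. Wherever $\lambda$ so factors, Lemma 1(3) shows that $K_{\lambda,x}$ generates $K_\lambda$. Hence
$$W|_U=\coprod_{\lambda\in\operatorname{Hom}(E_x,A)}Z(K_{\lambda,x}),$$
which proves the claim.

*Injectivity of $R_\eta\to N_\eta$.* Finitely generated abelian groups are residually finite. So it suffices to show that every $\ell:R_\eta^{gp}\to A$, with $A$ finite, factors through $N_\eta^{gp}$.

The map $\ell$ induces $\lambda:E|_{X_{\bar\eta}}\to A$. Suppose $p+e=m\in C_y$ with $p$ primitive and $\psi(e)=0$. Then $e=\rho_y(m)$ vanishes in $R_\eta$, so $\lambda(e)=0$. Thus $K_\lambda$ has no primitive germs, and $\lambda$ is an admissible section of $W$ over $X_{\bar\eta}$.

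After a finite extension of $V$, this section is defined over $X_\eta$. By (Ext), it extends to $\lambda:E\to A$ on $X_V$ such that $K_\lambda$ has no primitive germ on $X_o$.

Let $\chi:Q_o^{gp}\to A$ be induced by $\ell$. By flatness, every chart meets $X_\eta$, so $\lambda$ restricts to $\chi$ on $Q_o^{gp}$. We obtain a map $\mu:\Gamma_o\to A$.

Since $R_o=N_o$, the monoid $N_\eta$ is the quotient of $R_o^0$ by a face. This face is generated by the elements $q\in Q_o$ and $\rho_x(m)$ that vanish in $N_\eta$. The former vanish in $Q_\eta$, so $\chi$ kills them. The latter are killed by $\lambda$, since otherwise the primitive part of $\varphi(m)$ would lie in $K_\lambda$. Hence $\mu$ factors through a map $\bar\mu:N_\eta^{gp}\to A$.

Now $\lambda=\bar\mu\psi$ on every chart at a point of $X_o$, and these charts cover $X_V$ by properness. Also $\bar\mu$ restricts to $\chi$. So $\ell$ factors through $\bar\mu$. ∎

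**Lemma 4.** *If $T$ is noetherian, the set of points at which $\varphi$ is minimal is open.*

*Proof.* Every specialization in $T$ is realized by a trait. So the set is stable under generization, by Lemma 3. By the usual openness criterion in noetherian spaces, it remains to prove the following: if $\underline T$ is an integral scheme and $\varphi$ is minimal at its generic point $\xi$, then $\varphi$ is minimal on a nonempty open set.

By Chevalley's theorem we may replace $\underline T$ by any integral scheme dominant and of finite type over it. We may therefore assume that $Q$ and $N$ are constant, and that the charts $U_i$ of $X_{\bar\xi}$ extend to an étale cover of $X_T$ with surjections $E_{x_i}\to E|_{U_i}$. We may also assume that each $U_i\to T$ has geometrically connected fibres (EGA IV, 9.7.7).

Finitely many relations define $\Gamma_\xi$. Each relation $e_i=e_j$ holds on an open subset of $U_i\times_{X_T}U_j$ that dominates $T$.

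Finitely many elements $e=\rho_{x_i}(m)=m-b$ generate $R_\xi^0$ over $Q$. For each of them, $b$ remains primitive on a dense open subset of the closure of $x_i$, because $P$ is constructible. This subset also dominates $T$.

So for $t$ in a nonempty open set, we get a surjection $\Gamma_\xi\to\Gamma_t$ over $N^{gp}$ that carries $R_\xi^0$ into $R_t^0$. It induces maps $R_\xi\to R_t\to N$. Their composite is an isomorphism, and the first is surjective on groups. Hence $R_t\to N$ is an isomorphism. ∎

### 3.4. Representability

Let $\mathcal H$ be the stack over $\underline S$-schemes of pairs $(M_S\to M_T,\ \varphi\in H_M(T))$. For $\underline T\to\mathcal Log_S$, the fibre product $\mathcal H\times_{\mathcal Log_S}\underline T$ is the Weil restriction along $\underline X_T\to\underline T$ of
$$\underline X_T\times_{\mathcal Log_X}\mathcal Log_{(\underline X,M)}.$$
The displayed stack is a sheaf of sets. By Olsson's theorem, it is a quasi-separated algebraic space locally of finite presentation over $\underline X_T$. By Hall–Rydh, $\mathcal H$ is algebraic and locally of finite type over $\underline S$. By Lemma 4, the pairs that are minimal everywhere form an open substack $\mathcal H^{\min}$. We give it the tautological log structure.

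To show that $\mathcal H^{\min}$ represents $H_M$, we must show that every $\varphi\in H_M(T)$ has a minimal factorization, unique up to unique isomorphism.

*Local existence.* Near $t$, the map $R_t\to N_t$ defines $M_S\to L\to M_T$ by §2.3. The sheaf on $X_T$ of lifts of $\varphi$ to $M_X\oplus_{M_S}L$ under $M_X$ commutes with pullback, again by §2.3. Lemma 2 gives a section of it on $X_t$. By proper base change, this section extends after shrinking $T$. The resulting factorization is minimal at $t$, and hence near $t$.

*Uniqueness.* Two minimal factorizations are both initial at each $t$, so they are uniquely isomorphic there. The isomorphism extends to a neighbourhood by §2.3. After shrinking, it respects the two lifts, by proper base change. It is unique because morphisms over $M_T$ are determined by characteristic stalks. In particular, the local factorizations glue.

Finally, $\mathcal H^{\min}$ is an algebraic space. An automorphism of a minimal pair fixes $Q_t$ and all $\varphi(\rho_x(m))$, so it is trivial on $\overline M_T$. It is thus given by a character
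$$\gamma:\overline M_T^{gp}/\overline M_S^{gp}\to\mathcal O_T^*.$$
Since it fixes $\varphi$, we have $\gamma(\varphi(e))=1$ in $\mathcal O_{X_T,x}$ for all $e\in E_x$. The map $\mathcal O_{T,t}\to\mathcal O_{X_T,x}$ is faithfully flat, and the elements $\varphi(e)$ generate $N_t^{gp}$ modulo $Q_t^{gp}$. So $\gamma=1$.

### 3.5. Arbitrary targets

Let $Y$ be a stack with fine log structure over $S$. Consider a map $T\to\operatorname{Hom}_S(\underline X,\underline Y)$, given by $f:\underline X_T\to\underline Y$. It factors through $\underline T$ with the log structure of $S$, so we may assume that $T\to S$ is strict.

The fibre of $\operatorname{Hom}_S(X,Y)$ over $T$ is $H_M$ for $M=f^*M_Y\oplus_{M_S}M_X$, which is fine by integrality. Since $\mathcal Log_X$ is locally of finite presentation, locally on $T$ the map $M_X\to M$ descends to $X_{S'}$ for some strict $S'\to S$ of finite type. All our hypotheses pass to $X_{S'}\to S'$. This proves the second assertion of Theorem A.

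If $Y$ is a separated log scheme of finite type, then $\operatorname{Hom}_S(\underline X,\underline Y)$ is representable by Hall–Rydh. So $\pi$ is exponentiable. ∎

## 4. Necessity

Assume that $\pi$ is exponentiable. Let $S'\to S$ be strict and of finite type, with $S'$ affine. Let $Y\to X_{S'}$ be separated and of finite type. Its Weil restriction is
$$\operatorname{Res}(Y)=\operatorname{Hom}_S(X,Y)\times_{\operatorname{Hom}_S(X,X_{S'})}S',$$
so it is representable. By the limit argument of §3.5, the functors $H_M$ are also representable after base change to a geometric point or a trait.

### 4.1. The morphism is integral

Base change to a geometric point $\operatorname{Spec}k$ with log structure $k^*\oplus Q$. Suppose $q_1+p_1=q_2+p_2$ in $\overline M_{X,x}$. Inside $Q^{gp}\oplus\mathbb Zz$, put
$$N_1=Q+\mathbb N(z-q_1),\quad N_2=Q+\mathbb N(z-q_2),\quad N_0=N_1\cap N_2,\quad N_3=N_1+N_2.$$
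These monoids are fine and sharp, and are graded by $z$ with degree zero part $Q$. Let $T_j=(\operatorname{Spec}k,k^*\oplus N_j)$. Then $X_{T_j}=(\underline X,M_j)$, where
$$M_j=M_X+N_j\subset M_X^{gp}\oplus\mathbb Zz$$
and $\alpha$ vanishes in positive degree.

The log structure $M=M_1\cap M_2$ is fine. Indeed, if $P'$ is a local chart of $M_X$ under $Q$, then $(P'+N_1)\cap(P'+N_2)$ is a chart of $M$, because this intersection commutes with localization at faces of $P'$.

Every log algebraic space $H$ satisfies $H(T_0)=H(T_1)\times_{H(T_3)}H(T_2)$. This is because the $T_j$ have the same underlying scheme and $M_{T_0}=M_{T_1}\times_{M_{T_3}}M_{T_2}$. Apply this to $H_M$ and the inclusions $M\subset M_1$ and $M\subset M_2$. We get $M\subset M_0$.

The element $p_2+(z-q_1)=p_1+(z-q_2)$ lies in $\overline M_x$. It therefore equals $p+\nu$, with $p\in\overline M_{X,x}$ and $\nu\in N_0$ of degree one. Write
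$$\nu=z-q_1+a_2=z-q_2+a_1,\qquad a_i\in Q.$$
Then $p_i=p+a_i$ and $q_1+a_1=q_2+a_2$. So $\pi$ is integral.

### 4.2. The morphism is proper and flat

Let $Y\to X_{S'}$ be strict. By integrality, $\operatorname{Res}(Y)(T)$ depends only on $\underline T$. So the universal element over $H=\operatorname{Res}(Y)$ is defined over $(\underline H,M_{S'})$, and it gives an inverse to $H\to(\underline H,M_{S'})$. Hence $\underline H$ represents the ordinary Weil restriction of $\underline Y$.

First let $Y$ be the complement of a closed subset $Z\subset X_{S'}$. Then $\underline H$ is the subfunctor of $\underline S'$ of maps avoiding $\pi(Z)$. It is a formally étale monomorphism locally of finite type, hence an open immersion. So $\pi(Z)$ is closed. Universal closedness can be tested on base changes of finite type, so $\pi$ is proper.

Next let $\underline S'=\operatorname{Spec}A$ be open in $\underline S$, and let $\underline Y=\operatorname{Spec}\operatorname{Sym}\mathcal F$ with $\mathcal F$ coherent. Let $e\in\underline H(A)$ be the zero section. For an $A$-module $I$, computing the lifts of $e$ to the square-zero extension $A\oplus I$ in two ways gives
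$$\operatorname{Hom}(\mathcal F,\pi^*I)=\operatorname{Hom}_A(e^*\Omega_{\underline H/A},I),$$
functorially in $I$. The right side preserves injections. Take an ideal $I\subset A$ and $\mathcal F=\ker(\pi^*I\to\mathcal O_{X_{S'}})$. The inclusion $\mathcal F\to\pi^*I$ must then be zero. So $\pi$ is flat.

### 4.3. Condition (Ext) holds

Flatness gives the following test.

**Lemma 5.** *Let $X_V\to V$ be flat, and let $\sigma$ be a section over $X_\eta$ of a monomial cover. Suppose each point of $X_o$ has an étale neighbourhood $U$ over which the cover splits into sheets and $\sigma(U_\eta)$ lies in one sheet. Then $\sigma$ extends to $X_V$.*

*Proof.* The equations of that sheet vanish on $U_\eta$, hence on $U$. The local extensions agree, because the cover is separated and the generic fibre is schematically dense. ∎

Let $(W,K)$ be a monomial cover of $X_V$, with an admissible section $\sigma$ over $X_\eta$. Let $T$ be $V$ with log structure $M_S\oplus\mathbb Nn$, where $\alpha(n)=0$. The characteristic sheaf of $X_T$ is $P\oplus\mathbb Nn$.

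The stalk $(w_*\mathbb N)_y$ has a basis $\varepsilon_i$ indexed by the sheets over $y$. Let
$$C\subset P\oplus\mathbb Nn\oplus w_*\mathbb N$$
be generated by $P\oplus\mathbb Nn$ and the elements $k+\varepsilon_i$ with $k\in K_i\cup\{n\}$. Let $\varphi:C\to P\oplus\mathbb Nn$ be the projection.

Take a chart at $x$ on which all sheets pass over $x$ and each $K_i$ is generated by its stalk at $x$. Let $F\subset P_x$ be the face vanishing at a point $y$. The face of $C_x$ killed by $\varphi$ at $y$ is generated by $F$ and the $k+\varepsilon_i$ with $k\in K_i\cap F$. Its associated group is
$$F^{gp}\oplus\bigoplus_{i\,:\,y\notin Z(K_i)}\mathbb Z\varepsilon_i,$$
so the quotient of $C_x$ by this face is $C_y$. By §2.3, $C$ is the characteristic sheaf of a fine log structure $M$ over $M_{X_T}$. The inclusion $P\subset C$ gives $M_X\to M$, and $\varphi$ defines an element of $H_M(T)$.

On $X_\eta$, let $\lambda:C\to\mathbb Z$ be the coefficient of the basis element selected by $\sigma$. It kills $P$. It also kills every $m$ for which $\varphi(m)$ is a primitive element of $P$. Indeed, divisors of primitive elements are primitive, so by admissibility $m$ involves no generator $k+\varepsilon_i$ from the sheet of $\sigma$. Therefore $\lambda|_E$ induces a map $\mu:R_\eta^{gp}\to\mathbb Z$ killing $Q_\eta$.

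Since $H_M$ is representable, its log structure and universal element pull back to a factorization $(L,\varphi')$ of $\varphi$ on $V$. This factorization is initial at $\bar\eta$. Indeed, any factorization there defines a map to $H_M$ with the same underlying point, and so receives a unique compatible map from $L$. By Lemma 2, $\overline L_\eta=R_\eta$.

Composing $\mu$ with generization gives a map $\overline L\to\mathbb Z$ on $V$ killing $Q$. Put
$$\tilde\lambda=(0,\mu)\circ\varphi':C\to\mathbb Z\quad\text{on }X_V.$$
This extends $\lambda$, since the two agree on $P$ and on $E$ over $X_\eta$. If $\varphi(m)$ is a primitive element of $P$, then so is $\varphi'(m)$, because $\overline L\to\overline M_T$ is local. In that case $\tilde\lambda(m)=0$.

Let $U$ be a chart as above at $x\in X_o$. On $U$, the map $\tilde\lambda$ is given by a single homomorphism $C_x\to\mathbb Z$. The set $U_\eta$ is nonempty, and the elements $n+\varepsilon_i$ distinguish the sheets. Hence $\sigma(U_\eta)$ lies in one sheet $i$, and $\tilde\lambda$ is the coefficient of $\varepsilon_i$. By Lemma 5, $\sigma$ extends.

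For $k\in K_{i,x}$ we have $\tilde\lambda(k+\varepsilon_i)=1$, so $k$ is not primitive. The extension is therefore admissible over $X_o$. ∎

### 4.4. The fs category

Let $\pi$ be a saturated morphism of fs log schemes. For fs $T$, the fine and fs fibre products $X_T$ agree. So sufficiency follows by saturating the representing spaces.

For necessity, $\pi$ is integral by hypothesis, and §4.2 is unchanged. In §4.3, replace $C$ by its saturation. Two points need checking.

First, multiples of primitive elements are primitive. If $db=p+q$ with $b$ primitive, then $b-q/d$ lies in the saturated monoid $P\oplus_Q\frac1dQ$, so $q=0$ by (1). Hence $\lambda$ still kills every $m$ with $\varphi(m)$ primitive.

Second, the initial fs factorization is the sharp quotient of $R_\eta^{sat}$. Its group is $R_\eta^{gp}$ modulo torsion, and $\mu$ factors through this group.

The rest of the argument is unchanged. This completes the proof of Theorem A. ∎

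## 5. Proofs of the corollaries

By Theorem A, we may assume that $\pi$ is integral, proper and flat. Only (Ext) needs to be examined.

**Lemma 6.** *Let $X'\to V$ be flat with reduced special fibre. Then every section over $X'_\eta$ of a finite $X'$-scheme extends to $X'$.*

*Proof.* Let $A$ be the ring of an affine open subset, and let $\varpi$ be a uniformizer. Suppose $a/\varpi^j$ is integral over $A$, with $j\ge1$. Then a power of $a$ lies in $\varpi A$, so $a\in\varpi A$. Hence $A$ is integrally closed in $A[1/\varpi]$, which proves the lemma. ∎

### Proof of Corollary B

Finite étale covers of $X_V$ and of $X_o$ are equivalent (SGA 1, X.2.1). By Galois theory, (Sp) says that
$$\Gamma(X_V,W)\to\Gamma(X_{\bar\eta},W)$$
is bijective for every finite étale $W\to X_V$. This map is injective by flatness. Its source is unchanged by finite extensions of $V$, and each element of its target is defined over such an extension. So (Sp) is exactly the case $K=\varnothing$ of (Ext).

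It remains to deduce (Ext) from (Sp). Let $\sigma$ be an admissible section of $(W,K)$ over $X_\eta$. At least one of three cases applies.

*Case 1: the log structure of $S$ is trivial at $\eta$.* All germs on $X_\eta$ are primitive. So $\sigma$ lands in the locus where $K$ is empty. This locus is open and closed in $W$, and finite étale over $X_V$. By (Sp), $\sigma$ extends inside it, and the extension is admissible.

*Case 2: $\pi$ is strict.* Near a point of $X_o$, each sheet is cut out by functions on $V$. So it is either the whole neighbourhood or has empty generic fibre. The sheets of the first kind form a finite étale, open and closed subscheme of $W$. So $\sigma$ extends by (Sp). Admissibility is automatic, since the only primitive element is $0$.

*Case 3: $V$ maps to a single point $s$ of $S$.* Choose a finite purely inseparable extension $k'/k(s)$ such that $(X_s\otimes k')_{red}$ is geometrically reduced. Choose a finite purely inseparable extension $V'$ of $V$ lying over $k'$. Then
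$$X'=(X_s\otimes k')_{red}\times_{k'}V'\longrightarrow X_V$$
is a universal homeomorphism. By Lemma 6, the pullback of $\sigma$ extends to $X'$. So over any connected étale $U\to X_V$ on which $W$ splits, $\sigma(U_\eta)$ lies in one sheet. By Lemma 5, $\sigma$ extends to $X_V$.

The fibres of $X_V\to X_s$ are flat over $V$. Hence every $x\in X_o$ has a generization $y\in X_\eta$ with the same image in $X_s$. The characteristic monoids at $x$ and $y$ agree, so a primitive element of $(\sigma^{-1}K)_x$ would give one at $y$. The extension is therefore admissible.

Case 3 does not use (Sp), and it is the only case needed when $\underline S$ is Artinian. ∎

### Proof of Corollary C

By Lemma 6, sections over $X_\eta$ always extend. If the stated condition on ideals holds, applying it to $\sigma^{-1}K$ gives (Ext). Conversely, applying (Ext) to the cover $(Z(J),J)$ gives the condition for the ideal $J$.

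Now let $\pi$ be log flat. Let $b\in P=P_x$ be primitive, with $x\in X_o$. It suffices to show that every chart $U$ at $x$ contains a point of the generic fibre at which $b$ is primitive.

After a finite extension of $V$, the monoid $Q=Q_o$ lifts to a chart of the log structure of $V$. Put
$$\mathcal A=\big[\operatorname{Spec}(\mathcal O_V\otimes_{\mathbb Z[Q]}\mathbb Z[P])\,\big/\operatorname{Spec}\mathbb Z[P^{gp}/Q^{gp}]\big].$$
The map $P\to\overline M_U$ defines $U\to\mathcal A$, and $\mathcal A\to\mathcal Log_V$ is étale [O, 5.17 and 5.24]. By log flatness, $U\to\mathcal Log_V$ is flat [O, 4.6]. So $U\to\mathcal A$ is flat, and hence open.

The graded ring defining $\mathcal A$ is $\bigoplus_{b'\text{ primitive}}\mathcal O_Vb'$. Every proper homogeneous ideal lies in $\mathfrak m_V\oplus\bigoplus_{b'\ne0}\mathcal O_Vb'$. Thus the image of $x$ lies in every nonempty closed subset of $\mathcal A$, and $U\to\mathcal A$ is surjective.

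Let $G=\{q\in Q:\alpha(q)\neq0\}$, and let $F$ be the face of $P$ generated by $G$. Uniqueness of primitive parts gives $F\cap Q=G$. Extend $\alpha:G^{gp}\to k(\bar\eta)^*$ to $F^{gp}$, and then by zero on $P\setminus F$. This defines a point of $\mathcal A$ over $\bar\eta$. Any $y\in U$ above it has $P_y=P/F$.

Suppose $b$ were not primitive at $y$. Then $b+f=p+q$ for some $f\in F$, $p\in P$ and $q\in Q\setminus G$. Adding an element to both sides, we may assume $f\in G$. Uniqueness of primitive parts then shows that $q$ divides $f$ in $Q$. So $q\in G$, a contradiction. ∎
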